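\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathabx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\mug}{\widehat{\mu}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Littlewood--Paley inequalities in several variables]
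{Littlewood--Paley inequalities on Bergman spaces in several variables
and the even integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the unit disc, the Littlewood--Paley inequalities for a radial weight hold
as soon as they hold on monomials, whatever the exponent $0<p<\infty$. We
determine how far this principle reaches on the unit ball of $\C^n$.

We first consider all circular weights, that is, those with
$\om(e^{i\theta}z)=\om(z)$, and the fractional derivatives $D^\mu$ induced by
radial doubling weights. For every $n$ and $p$ we describe the weights such that
$\int|f|^p\om\lesssim\int|D^\mu f|^p\mug^{\,p}\om$, and those such that the two
integrals are comparable for every $\mu$. In both cases it is enough to test on
homogeneous polynomials.

For weights invariant under the $n$-torus, we prove that a condition on the
moments suffices when $n\le2$, and that it suffices in every dimension if and
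only if $p$ is an even integer. In fact, for each $n\ge3$ we construct a weight
which satisfies all the moment conditions and for which, in the range
$0<p\le2\lfloor n/3\rfloor$, the Littlewood--Paley formula holds exactly when
$p$ is even. It follows that the moment criterion for embeddings between Bergman
spaces also extends to all dimensions only for even $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Hol(\B)$ be the space of holomorphic functions on the unit ball $\B$ of
$\C^n$. We write $\Sp$ for the unit sphere, $\sigma$ for its normalized measure,
and $\delta=\delta(z)=1-|z|$. A weight is a nonnegative $\om\in L^1(\B)$ which is
not zero almost everywhere. For $0<p<\infty$, the Bergman space $A^p_\om$ is
formed by the $f\in\Hol(\B)$ with
$$
\|f\|_{A^p_\om}^p=\int|f|^p\om<\infty .
$$
Here and below, an integral without further indication is taken over $\B$ with
respect to volume. The weight is \emph{circular} if $\om(e^{i\theta}z)=\om(z)$
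for all real $\theta$, \emph{Reinhardt} if it depends only on
$|z_1|,\dots,|z_n|$, and \emph{radial} if it depends only on $|z|$. The three
notions agree only for $n=1$.

For a nonnegative $\mu\in L^1(0,1)$ put $\mug(r)=\int_r^1\mu(s)\,ds$, assumed
positive for $r<1$, and $\mu_x=\int_0^1s^x\mu(s)\,ds$. One writes $\mu\in\DD$ if
$\mug(r)\lesssim\mug(\frac{1+r}2)$, and $\mu\in\Dd$ if
$\mug(r)\ge C\mug(1-\frac{1-r}{K})$ for some $C,K>1$. Further,
$\DDD=\DD\cap\Dd$, and $\mu\in\M$ if $\mu_x\ge C\mu_{Kx}$, $x\ge1$, for some
$C,K>1$. If $\mu\in\DDD$ and $f=\sum_lf_l$ is the homogeneous expansion of
$f\in\Hol(\B)$, the fractional derivative induced by $\mu$ is
$$
D^\mu f=\sum_{l=0}^\infty\frac{f_l}{\mu_{2l+1}} .
$$
The choice $\mu(r)=(\log\frac1r)^{s-1}$, $s>0$, gives a multiple of $(R+1)^s$,
where $R$ is the radial derivative. With $\mug(z)=\mug(|z|)$, we study the
Littlewood--Paley formula
\begin{equation}\label{LP}
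\int|f|^p\om\asymp\int|D^\mu f|^p\mug^{\,p}\om,\quad f\in\Hol(\B),
\end{equation}
and the one-sided inequality
\begin{equation}\label{REV}
\int|f|^p\om\lesssim\int|D^\mu f|^p\mug^{\,p}\om,\quad f\in\Hol(\B).
\end{equation}

For radial weights on the disc these are well understood. For derivatives of
integer order, Pel\'aez and R\"atty\"a \cite{PR} proved that the formula holds if
and only if $\om\in\DDD$, and that the inequality ``$\gtrsim$'' holds if and only
if $\om\in\DD$. Pel\'aez and de la Rosa \cite{PdR} extended both results to
$D^\mu$, and showed that \eqref{REV} implies $\om\in\M$. The inequality
``$\lesssim$'' was harder. It was shown in \cite{PR} to be equivalent to
$\om\in\M$ when $p$ is an even integer, and the same was conjectured for all $p$.
R\"atty\"a and Wang \cite{RW} have recently proved this conjecture by means of a
moment criterion for embeddings between radially weighted Bergman spaces. Thus,
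on the disc, each of these inequalities is decided by the monomials, and the even
exponents play no special role.

Much less is known for non-radial weights, a direction proposed at the end of
\cite{PdR}. The results in \cite{AC,APR,PR2} concern the disc and assume a
Bekoll\'e--Bonami, doubling or smoothness condition. We consider instead all
circular weights on the ball, with no regularity assumption.

We say that a circular weight $\om$ belongs to $\M_p$ if there are $K>0$ and
$C>1$ such that
\begin{equation}\label{Mp}
\int|P|^p\om\ge C\int|P|^p|z|^{KN}\om
\end{equation}
for all $N\ge1$ and all homogeneous polynomials $P$ of degree $N$. We say that it
belongs to $\DD_p$ if for each $L>0$ there is $C_L$ such that, for the same $N$
and $P$,
\begin{equation}\label{Dp}
\int|P|^p(N\delta)^L\om\le C_L\int|P|^p\om .
\end{equation}
When $n=1$ these classes reduce to $\M$ and $\DD$. Our first two results solve
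the problem for circular weights.

\begin{theorem}\label{th:rev}
Let $\om$ be a circular weight, $0<p<\infty$ and $\mu\in\DDD$. The following
statements are equivalent:
\begin{itemize}
\item[(i)] \eqref{REV} holds;
\item[(ii)] \eqref{REV} holds for all homogeneous polynomials;
\item[(iii)] $\om\in\M_p$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:LP}
Let $\om$ be a circular weight and $0<p<\infty$. The following statements are
equivalent:
\begin{itemize}
\item[(i)] \eqref{LP} holds for each $\mu\in\DDD$;
\item[(ii)] for each $\mu\in\DDD$, \eqref{LP} holds for all homogeneous
polynomials;
\item[(iii)] $\om\in\M_p\cap\DD_p$.
\end{itemize}
Moreover, if $p\ge2$, the inequality ``$\gtrsim$'' in \eqref{LP} holds for each
$\mu\in\DDD$ if and only if $\om\in\DD_p$.
\end{theorem}

The case $n=1$ of Theorem~\ref{th:rev} is the version of
\cite[Theorem~3]{RW} for $D^\mu$.

Suppose now that $\om$ is a Reinhardt weight. Then the monomials are orthogonal,
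and the one-variable theory suggests that they should be the only test functions
needed. For $x\in[0,\infty)^n$ write $|x|=x_1+\dots+x_n$,
$|z^x|=\prod_i|z_i|^{x_i}$ and $\om_x=\int|z^x|\,\om$. On the monomial $z^x$,
\eqref{LP} and \eqref{REV} read
\begin{align}
\mu_{2|x|+1}^p\,\om_{px}&\asymp(\mug^{\,p}\om)_{px},\label{LPm}\\
\mu_{2|x|+1}^p\,\om_{px}&\lesssim(\mug^{\,p}\om)_{px},\label{REVm}
\end{align}
and these conditions make sense for all $x\in[0,\infty)^n$.

\begin{theorem}\label{th:mon}
Let $\om$ be a Reinhardt weight and $0<p<\infty$.
\begin{itemize}
\item[(i)] Let $n\le2$. Then \eqref{REV} holds if and only if \eqref{REVm} holds
for $x\in\N_0^n$. Likewise, \eqref{LP} holds for each $\mu\in\DDD$ if and only if
\eqref{LPm} holds for each $\mu\in\DDD$ and $x\in\N_0^n$.
\item[(ii)] Let $p$ be an even integer and $n$ arbitrary. If \eqref{REVm} holds
for $x\in\frac2p\N_0^n$, then \eqref{REV} holds. If \eqref{LPm} holds for these
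$x$ and each $\mu\in\DDD$, then \eqref{LP} holds for each $\mu\in\DDD$.
\end{itemize}
\end{theorem}

The main result of the paper says that no other exponent can be added to part
(ii), even if the moments of all real orders are used.

\begin{theorem}\label{th:main}
For each $n\ge3$ there is a Reinhardt weight $\om$ on $\B$, positive almost
everywhere, with the following properties.
\begin{itemize}
\item[(i)] For each $0<p<\infty$ and $\mu\in\DDD$, \eqref{LPm} holds for all
$x\in[0,\infty)^n$. In particular, \eqref{LP} holds for $p=2,4,6,\dots$
\item[(ii)] If $0<p<2\lfloor n/3\rfloor$ is not an even integer, then
\eqref{REV} fails for every $\mu\in\DDD$.
\end{itemize}
\end{theorem}

So the restriction to even exponents in \cite{PR}, which is removable on the
disc, is a real one in several variables. For $0<p<2$, Theorems~\ref{th:mon}
and~\ref{th:main} show that the monomials decide \eqref{REV} if and only if
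$n\le2$. The moment criterion for embeddings meets the same obstruction.

\begin{corollary}\label{cor}
Let $0<p<\infty$. The implication
$$
\sup_{x\in[0,\infty)^n}\frac{\nu_x}{\om_x}<\infty
\quad\Longrightarrow\quad
\|f\|_{A^p_\nu}\lesssim\|f\|_{A^p_\om},\quad f\in\Hol(\B),
$$
is valid for all $n$ and all Reinhardt weights $\om,\nu$ if and only if $p$ is an
even integer. For any other $p$ it fails whenever $n\ge3\lceil p/2\rceil$, even
for two weights with comparable moments.
\end{corollary}

The proofs of Theorems~\ref{th:rev} and~\ref{th:LP} use, on each complex line,
the smooth block decomposition employed in \cite{PdR}. The additional tool is
Lemma~\ref{le:hom}, which replaces a block by an average of homogeneous
polynomials, on all lines at once. Theorem~\ref{th:mon}(i) rests on an $L^p$
version of a theorem of Erd\H{o}s and K\H{o}v\'ari \cite{EK}; for closely related
statements see \cite{AD,RW}.

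Theorem~\ref{th:main} comes from a counting argument. For a polynomial with
random signs, the terms lying on a face of its Newton polytope with $K$ exponents
contribute about $K^{p/2}$. If $k-1<p/2<k$, this is much more than the number of
$(k-1)$-tuples of exponents on the face, while the contribution of the whole
polytope is much less than the number of all $k$-tuples. We realize many such
faces, any two sharing at most $k-1$ exponents, in dimension $3k-1$. To do so we
linearize the grid configuration of Elekes \cite{El}. The exceptional role of the
even integers recalls the majorant problem of Hardy and Littlewood \cite{Ba}. The
example was suggested by Gindikin's description \cite{Gi} of the powers of the
determinant that are Laplace transforms; see also \cite{FH}.

As usual, $A\lesssim B$ means that $A\le CB$ with $C$ independent of the
functions, points and indices involved, and $A\asymp B$ means that
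$A\lesssim B\lesssim A$. We put $\N_0=\N\cup\{0\}$.

\section{Preliminary results}

\subsection{Radial weights}

The next lemma follows at once from \cite[Lemmas~A and~B]{PdR}.

\begin{letterlemma}\label{le:A}
Let $\mu\in\DDD$. Then $\mu_{x/2}\asymp\mu_x$ for $x\ge1$, and there are
$0<b\le a$ such that
$$
\min\{(xt)^a,(xt)^b\}\lesssim\frac{\mug(1-t)}{\mu_x}
\lesssim\max\{(xt)^a,(xt)^b\},\quad 0<t\le1\le x .
$$
\end{letterlemma}

The letters $a$ and $b$ keep this meaning throughout. In particular $1/\mu_x$
grows at most polynomially, so $D^\mu$ maps $\Hol(\B)$ into itself.

\subsection{Smooth blocks}

For fixed $p$ we write
$$
m(f,z)=\frac1{2\pi}\int_0^{2\pi}|f(e^{i\theta}z)|^p\,d\theta .
$$
Thus $|f(0)|^p\le m(f,z)$, and $\int|f|^p\om=\int m(f,\cdot)\,\om$ for every
circular weight. For a function $\Phi$ on $\R$ we put $\Phi(R)f=\sum_l\Phi(l)f_l$.
The following two facts are known for $n=1$, see \cite[pp.~111--113]{Pa} or
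\cite[Theorem~D]{PdR}, and \cite[Lemma~3.1]{MP}. For general $n$ they are applied
to the function $\lambda\mapsto f(\lambda z)$.

\begin{lettertheorem}\label{th:B}
Let $\kappa>\max\{1,1/p\}$ be an integer. If $\Phi\in C^\infty(\R)$ is supported
in $[\frac14,4]$, then
$$
m(\Phi(R/N)f,z)\lesssim\|\Phi\|_{C^\kappa}^p\,m(f,z),
\quad N\in\N,\ z\in\B,\ f\in\Hol(\B).
$$
\end{lettertheorem}

\begin{letterlemma}\label{le:C}
If $g=\sum_{l=u}^vg_l$, then
$r^{vp}m(g,\zeta)\le m(g,r\zeta)\le r^{up}m(g,\zeta)$ for $\zeta\in\Sp$ and
$0<r\le1$.
\end{letterlemma}

Fix $\psi\in C^\infty(\R)$ supported in $[\frac12,2]$ with
$\sum_N\psi(x/N)=1$ for $x\ge1$. In all sums over $N$, the index runs through
$1,2,4,8,\dots$ Put $\Delta_Nf=\psi(R/N)f$, so that $f=f(0)+\sum_N\Delta_Nf$.

\begin{lemma}\label{le:blocks}
Let $\mu\in\DDD$ and $\e>0$. For $f\in\Hol(\B)$ and $z\in\B$,
\begin{gather}
m(\Delta_Nf,z)\lesssim m(f,z),\qquad
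m(\Delta_Nf,z)\asymp\mu_N^p\,m(\Delta_ND^\mu f,z),\label{eq:b1}\\
m(f,z)\lesssim|f(0)|^p+\sum_N\max\Big\{N\delta,\frac1{N\delta}\Big\}^{\e}
m(\Delta_Nf,z).\label{eq:b2}
\end{gather}
\end{lemma}

\begin{proof}
The first estimate is Theorem~\ref{th:B}. For $y\ge1$ and $i\in\N$ we have
$$
\Big|\frac{d^i\mu_y}{dy^i}\Big|=\int_0^1s^y\Big(\log\frac1s\Big)^i\mu(s)\,ds
\lesssim y^{-i}\mu_{y/2}\lesssim y^{-i}\mu_y .
$$
Hence $x\mapsto\mu_{2Nx+1}/\mu_N$ and its reciprocal are bounded in
$C^\kappa[\frac14,4]$, uniformly in $N$. Multiplying them by a cut-off equal to
$1$ on $[\frac12,2]$ and using Theorem~\ref{th:B}, we get the second estimate.
Finally, \eqref{eq:b2} follows from the subadditivity of $t^p$ if $p\le1$, and
from H\"older's inequality if $p>1$.
\end{proof}

\subsection{Homogenization}

\begin{lemma}\label{le:hom}
Let $g=\sum_{l=u}^vg_l$, where $0\le u\le v$ are integers, and put $H=v-u+1$ and
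$d=v+H$. There are homogeneous polynomials $P_\eta$, $\eta\in\Sp$, of degree $d$
such that
$$
|z|^{2Hp}\,m(g,z)\lesssim\int_\Sp|P_\eta(z)|^p\,d\sigma(\eta)\lesssim m(g,z),
\quad z\in\B,
$$
with constants depending only on $n$ and $p$.
\end{lemma}

\begin{proof}
Define
$$
P_\eta(z)=H^{(n-1)/p}\sum_{l=u}^vg_l(z)\langle z,\eta\rangle^{d-l}.
$$
Fix $\zeta\in\Sp$. The polynomial $G(w)=\sum_lg_l(\zeta)w^{d-l}$ has its
exponents in $[H,2H]$, and $|G(e^{i\theta})|=|g(e^{-i\theta}\zeta)|$. The
distribution of $w=\langle\zeta,\eta\rangle$ under $\sigma$ is rotation
invariant, and $\int_\Sp|w|^s\,d\sigma\asymp(s+1)^{1-n}$ for $s\ge0$. So
Lemma~\ref{le:C}, applied to $G$, gives
$\int_\Sp|G(w)|^p\,d\sigma\asymp H^{1-n}m(g,\zeta)$. By homogeneity,
$$
\int_\Sp|P_\eta(r\zeta)|^p\,d\sigma(\eta)\asymp r^{dp}\,m(g,\zeta).
$$
Since $v\le d\le u+2H$, another use of Lemma~\ref{le:C} completes the proof.
\end{proof}

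\section{Proof of Theorem~\ref{th:rev}}

We first show that \eqref{Mp} improves itself. Observe that if $P$ is homogeneous
and $j\in\N$, then $P\langle z,\eta\rangle^j$ is homogeneous too, and
\begin{equation}\label{eq:raise}
\int_\Sp|P(z)\langle z,\eta\rangle^j|^p\,d\sigma(\eta)=c_j|P(z)|^p|z|^{jp},
\quad c_j>0 .
\end{equation}

\begin{lemma}\label{le:M}
If $\om\in\M_p$, there is $\beta>0$ such that
$$
\int_{\{N\delta\le s\}}|P|^p\om\lesssim s^\beta\int|P|^p\om,\quad s>0,
$$
for all homogeneous polynomials $P$ of degree $N\ge1$.
\end{lemma}

\begin{proof}
The function $\phi(x)=\int|P|^p|z|^x\om$ is decreasing. By \eqref{Mp} and
\eqref{eq:raise},
$$
\phi(jp)\ge C\phi\big(jp+K(N+j)\big),\quad j\in\N .
$$
For $x\ge N$ take $j=\lceil x/p\rceil$. We obtain $\phi(x)\ge C\phi(K'x)$ with
$K'=(p+K)(1+\frac1p)+K$. Iteration gives $\beta>0$ such that
$\phi(x)\lesssim(N/x)^\beta\phi(0)$ for $x\ge N$. If $s\le\frac12$ and $x=N/s$,
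then $|z|^x\ge\frac14$ on $\{N\delta\le s\}$, and the claim follows. For
$s>\frac12$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rev}]
Clearly (i) implies (ii). Assume (ii), let $P$ be homogeneous of degree $N\ge1$,
and let $\phi$ be as above. Apply (ii) to $P\langle z,\eta\rangle^N$ and
integrate in $\eta$. By \eqref{eq:raise}, Lemma~\ref{le:A} and the inequality
$|z|^N\le e^{-N\delta}$, there is $C_1$ such that
$$
\phi(Np)\le\int|P|^p\,h(N\delta)\,\om,\qquad
h(s)=C_1e^{-ps}\max\{s^{ap},s^{bp}\}.
$$
The function $h$ is bounded and tends to $0$ at $0$, so
$h(s)\le\frac12+C_2(1-e^{-s})$ for some $C_2$. Therefore
$\phi(Np)\le\frac12\phi(0)+C_2(\phi(0)-\phi(N))$. With $K=\max\{p,1\}$ this
yields
$$
(1+C_2)\phi(KN)\le\big(\tfrac12+C_2\big)\phi(0),
$$
which is (iii).

Now assume (iii), and fix $0<\e<\min\{\beta,bp\}$. By Lemma~\ref{le:M} there is
$c_0>0$ such that every homogeneous $P$ of degree $d\ge1$ satisfies
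\begin{equation}\label{eq:r1}
\int(d\delta)^{-\e}|P|^p\om\lesssim\int|P|^p\om
\le2\int_{\{d\delta>c_0\}}|P|^p\om .
\end{equation}
Let $f\in\Hol(\B)$. Apply Lemma~\ref{le:hom} to $\Delta_Nf$ with $u=0$ and
$v=2N$, use \eqref{eq:r1} for each $P_\eta$, and integrate in $\eta$. Here
$d=4N+1$, and $|z|^N\ge\frac12$ when $N\delta\le\frac12$. So, with
$c=\min\{\frac{c_0}5,\frac12\}$,
$$
\int_{\{N\delta\le1/2\}}(N\delta)^{-\e}m(\Delta_Nf,\cdot)\,\om
\lesssim\int_{\{N\delta>c\}}m(\Delta_Nf,\cdot)\,\om .
$$
Together with \eqref{eq:b2}, this gives
\begin{equation}\label{eq:r2}
\int|f|^p\om\lesssim|f(0)|^p+
\int\sum_{N:\,N\delta>c}(N\delta)^\e\,m(\Delta_Nf,\cdot)\,\om .
\end{equation}
If $N\delta>c$, then \eqref{eq:b1} and Lemma~\ref{le:A} show that
$$
m(\Delta_Nf,z)\lesssim\mu_N^p\,m(D^\mu f,z)
\lesssim(N\delta)^{-bp}\,\mug(z)^p\,m(D^\mu f,z).
$$
Since $\e<bp$, the sum in \eqref{eq:r2} is $\lesssim\mug(z)^pm(D^\mu f,z)$.
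Finally, $|f(0)|^p\le\mu_1^p\,m(D^\mu f,z)$ for all $z$, and
$\int\mug^{\,p}\om>0$. Hence the right-hand side of \eqref{eq:r2} is
$\lesssim\int|D^\mu f|^p\mug^{\,p}\om$, and (i) holds.
\end{proof}

\section{Proof of Theorem~\ref{th:LP}}

The main point is to control a block at depths much larger than $1/N$. There
Lemma~\ref{le:hom} loses too much, so we cut the block into shorter pieces first.

\begin{lemma}\label{le:tail}
Let $\om\in\DD_p$ and $L>0$. There are $0\le c<C_0$ such that
$$
\int_{\{N\delta>1\}}(N\delta)^L\,m(\Delta_Nf,\cdot)\,\om
\lesssim\int_{\{c<N\delta\le C_0\}}m(\Delta_Nf,\cdot)\,\om
$$
for all $f\in\Hol(\B)$ and $N=1,2,4,\dots$ If also $\om\in\M_p$, one can take
$c>0$.
\end{lemma}

\begin{proof}
By \eqref{Dp} and Chebyshev's inequality, there is $C_1$ such that for every
homogeneous $P$ of degree $d\ge1$ the set $E_d=\{c_1<d\delta\le C_1\}$ carries at
least half of $\int|P|^p\om$. Here $c_1=0$ in general, and by Lemma~\ref{le:M} we
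may take $c_1>0$ if $\om\in\M_p$. Using \eqref{Dp} again, for every $L'>0$,
\begin{equation}\label{eq:t1}
\int_{\{d\delta>s\}}|P|^p\om\lesssim s^{-L'}\int_{E_d}|P|^p\om,\quad s>0 .
\end{equation}
Put $c=c_1/3$, $C_0=2C_1$ and $E=\{c<N\delta\le C_0\}$. Then $E_d\subset E$
whenever $N/2\le d\le3N$.

The set $\{N\delta>1\}$ is empty for $N=1$. Otherwise it is the union of the
shells $\Sigma_M=\{\frac1{2M}<\delta\le\frac1M\}$, where $M=1,2,4,\dots,N/2$. Fix
such an $M$. Take $\chi\in C^\infty(\R)$ supported in $[-1,1]$ with
$\sum_{i\in\mathbb Z}\chi(x-i)=1$, and set $g^i=\chi(R/M-i)\Delta_Nf$. The number
of nonzero $g^i$ is $\lesssim N/M$. This and Theorem~\ref{th:B} give
\begin{equation}\label{eq:t2}
\begin{split}
m(\Delta_Nf,z)&\lesssim(N/M)^p\sum_im(g^i,z),\\
m(g^i,z)&\lesssim(N/M)^{\kappa p}\,m(\Delta_Nf,z).
\end{split}
\end{equation}
We claim that
\begin{equation}\label{eq:t3}
\int_{\Sigma_M}m(g^i,\cdot)\,\om\lesssim(N/M)^{-L'}\int_Em(g^i,\cdot)\,\om .
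\end{equation}
If $M=1$, then $g^i$ is homogeneous of degree $d\in[N/2,2N]$, and \eqref{eq:t3}
follows from \eqref{eq:t1} with $s=N/4$. If $M\ge2$, the degrees occurring in
$g^i$ lie in an interval $[u,v]\subset[N/2,2N]$ with $H=v-u+1\le2M$. The
polynomials $P_\eta$ of Lemma~\ref{le:hom} then have degree $d\in[N/2,3N]$. On
$\Sigma_M$ we have $|z|^M\ge\frac14$ and $d\delta>\frac N{4M}$. So \eqref{eq:t3}
follows by applying \eqref{eq:t1} to $P_\eta$ and integrating in $\eta$.

From \eqref{eq:t2} and \eqref{eq:t3},
$$
\int_{\Sigma_M}(N\delta)^Lm(\Delta_Nf,\cdot)\,\om
\lesssim(N/M)^{L+p+1+\kappa p-L'}\int_Em(\Delta_Nf,\cdot)\,\om .
$$
It remains to choose $L'>L+p+1+\kappa p$ and sum over $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LP}]
If ``$\gtrsim$'' holds in \eqref{LP} for homogeneous polynomials and all the
weights $\mu(r)=(1-r)^{s-1}$, $s>0$, then $\om\in\DD_p$, because
$\mug\asymp\delta^s$ and $\mu_{2N+1}\asymp N^{-s}$. With Theorem~\ref{th:rev},
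this proves (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and the necessity in the last
assertion.

Conversely, let $\om\in\DD_p$ and $\mu\in\DDD$. Apply \eqref{eq:b2} to $D^\mu f$
with $\e=bp/2$. By \eqref{eq:b1} and Lemma~\ref{le:A},
\begin{align*}
\mug(z)^pm(D^\mu f,z)\lesssim|f(0)|^p
&+\sum_{N\delta\le1}(N\delta)^{\e}m(\Delta_Nf,z)\\
&+\sum_{N\delta>1}(N\delta)^{ap+\e}m(\Delta_Nf,z).
\end{align*}
The first two terms on the right are $\lesssim m(f,z)$. So Lemma~\ref{le:tail}
yields
$$
\int|D^\mu f|^p\mug^{\,p}\om\lesssim\int|f|^p\om
+\int\sum_{N:\,c<N\delta\le C_0}m(\Delta_Nf,\cdot)\,\om .
$$
If $\om\in\M_p$, then $c>0$. The last sum then has a bounded number of terms, and
it is $\lesssim m(f,z)$ by \eqref{eq:b1}. Together with Theorem~\ref{th:rev},
this proves (iii)$\Rightarrow$(i). If $p\ge2$, we have
$\sum_Nm(\Delta_Nf,z)\lesssim m(f,z)$, by interpolation between $L^2(\T)$ and
$L^\infty(\T)$. This proves the last assertion.
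\end{proof}

\section{Proof of Theorem~\ref{th:mon}}

For a function $g$ of one variable, $M_p(r,g)$ denotes its integral mean of order
$p$ on the circle $|z|=r$.

\begin{lemma}\label{le:EK}
Let $0<p<\infty$ and let $g$ be a polynomial in one variable of degree at most
$N$. There are $c_0,\dots,c_N\ge0$ such that
$$
M_p^p(r,g)\asymp\sum_{j=0}^Nc_jr^{jp},\quad 0<r<\infty,
$$
with constants depending only on $p$.
\end{lemma}

\begin{proof}
We may assume that $g(0)\ne0$ and that the degree is exactly $N\ge1$. Write
$M(r)=M_p(r,g)$. By Hardy's theorem, $\log M$ is convex in $\log r$. Let
$a_j=\inf_rM(r)r^{-j}$ for $0\le j\le N$. The infimum is attained at a point
$r_j$, where $0=r_0<r_1\le\dots\le r_{N-1}<r_N=\infty$ and the end values are
understood as limits. In particular $a_0=|\widehat g(0)|$ and
$a_N=|\widehat g(N)|$. We first prove that
\begin{equation}\label{eq:ek}
M(r)\lesssim a_jr^j+a_{j+1}r^{j+1},\quad r_j\le r\le r_{j+1}.
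\end{equation}
On this interval $M(r)r^{-j}$ increases and $M(r)r^{-j-1}$ decreases. Hence
$M(r)\le4a_jr^j$ if $r\le4r_j$, and $M(r)\le4a_{j+1}r^{j+1}$ if
$r\ge r_{j+1}/4$. Suppose that $4r_j<r<r_{j+1}/4$. If $j\ge1$, the means of
$g/z^j$ are at most $4a_j$ for radii in $[r_j,4r_j]$. By subharmonicity,
$|g/z^j|\lesssim a_j$ on $|z|=2r_j$. Cauchy's estimates then give
$$
|\widehat g(l)|r^l\lesssim2^{l-j}a_jr^j,\quad l\le j,
$$
which is trivially true for $j=0$ as well. In the same way,
$|\widehat g(l)|r^l\lesssim2^{j+1-l}a_{j+1}r^{j+1}$ for $l\ge j+1$. Summing over
$l$ proves \eqref{eq:ek}.

By \eqref{eq:ek}, there is $c=c(p)\le\frac12$ such that the intervals
$I_j=\{r:a_jr^j\ge cM(r)\}$ cover $(0,\infty)$. Take a minimal subcover
$I_{j_1},I_{j_2},\dots$, listed from left to right. Then
$\sum_i(a_{j_i}r^{j_i})^p\ge c^pM(r)^p$. For the opposite inequality, let
$j=j_i$ and $j'=j_{i+2}$. By minimality $I_j$ and $I_{j'}$ are disjoint, so
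$r_j<r_{j'}$ and $j<j'$. Comparing the two monomials at $r_{j'}$ and at $r_j$, we
find that
$$
a_jr^j\le\tfrac12a_{j'}r^{j'}\ \text{ for } r\ge r_{j'},\qquad
a_{j'}r^{j'}\le\tfrac12a_jr^j\ \text{ for } r\le r_j .
$$
Thus, for each $r$, the terms $a_{j_i}r^{j_i}$ split into four sequences, each
decreasing at least geometrically from a term bounded by $M(r)$. The lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mon}]
The necessity in (i) is obtained by taking $f=z^x$. For the sufficiency in (i)
and (ii), Theorems~\ref{th:rev} and~\ref{th:LP} allow us to consider only a
homogeneous polynomial $P$, say of degree $N$. The weights $\om$ and
$\mug^{\,p}\om$ are invariant under $\T^n$, and $D^\mu P=P/\mu_{2N+1}$. It is
therefore enough to show that the average of $|P|^p$ over the $\T^n$-orbit of $z$
is comparable, uniformly in $P$, to a sum
$$
\sum_{|x|=N}c_x|z^x|^p,\qquad c_x\ge0,
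$$
over the exponents $x$ allowed in the statement.

For $n=1$ there is nothing to prove. For $n=2$ the average equals
$|z_2|^{Np}M_p^p(|z_1/z_2|,P(\cdot,1))$, and Lemma~\ref{le:EK} applies. If $p$ is
even, write $P^{p/2}=\sum_\gamma a_\gamma z^\gamma$. By Parseval's identity the
average equals $\sum_\gamma|a_\gamma|^2|z^{2\gamma/p}|^p$, and $|2\gamma/p|=N$.
\end{proof}

\section{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor}}

For a polynomial $f$ in $d$ variables and $\xi\in\R^d$, put
$$
F_p(\xi)=\int_{\T^d}|f(e^{\xi_1}w_1,\dots,e^{\xi_d}w_d)|^p\,dw,
$$
where $dw$ is the normalized Haar measure. The next proposition is the core of
the construction.

\begin{proposition}\label{pr:core}
Suppose that $0<p<\infty$ is not an even integer. Let $k=\lceil p/2\rceil$,
$d\ge3k-1$ and $\Lambda>0$. There are a polynomial $f$ in $d$ variables and
nonnegative, compactly supported, continuous functions $\eta,\nu$ on $\R^d$ such
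that
\begin{equation}\label{eq:c1}
\int_{\R^d}e^{\langle x,\xi\rangle}\eta(\xi)\,d\xi
\le\int_{\R^d}e^{\langle x,\xi\rangle}\nu(\xi)\,d\xi,\quad x\in\R^d,
\end{equation}
and
\begin{equation}\label{eq:c2}
\int_{\R^d}F_p\,\eta\,d\xi>\Lambda\int_{\R^d}F_p\,\nu\,d\xi .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to find finitely supported positive measures $\eta,\nu$ with these
properties. Indeed, convolving both with the same narrow bump function preserves
\eqref{eq:c1} and, since $F_p$ is continuous, \eqref{eq:c2}. We may therefore
also assume that $d=3k-1$. Put $q=p/2$, so that $k-1<q<k$.

\medskip
\noindent\textbf{Step 1. The exponents.}
Let $J$ and $K\ge k$ be positive integers, with $K=1$ if $k=1$. Consider the grid
$$
\Gamma=\{(s,t)\in\mathbb Z^2:\ 1\le s\le K,\ 0\le t<kJK^{k-1}\},
\qquad\#\Gamma=kJK^k .
$$
Let $\pi$ run through the $J^k$ polynomials of degree less than $k$ with
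coefficients in $\{0,\dots,J-1\}$. The \emph{curve} of $\pi$ is the set
$\{(s,\pi(s)):1\le s\le K\}\subset\Gamma$. Each curve has $K$ points, and two
different curves have at most $k-1$ points in common. The map
$$
(s,t)\longmapsto(s,s^2,\dots,s^{2k-2};\ t,ts,\dots,ts^{k-1};\ t^2)\in\N_0^{d}
$$
is injective on $\Gamma$, and we identify $\Gamma$ with its image. Expanding
$(t-\pi(s))^2$, we see that it is the restriction to $\Gamma$ of an affine
function $\ell_\pi$ on $\R^d$. Thus $\ell_\pi=0$ on the curve of $\pi$, and
$\ell_\pi\ge1$ on the rest of $\Gamma$.

Let $\mathcal I$ be the family of nonempty sets that are intersections of two or
more curves. For $I\in\mathcal I$, let $w_I$ be the number of curves containing
$I$, and let $\ell_I$ be the sum of the corresponding functions $\ell_\pi$. Then
$\ell_I=0$ on $I$ and $\ell_I\ge1$ on $\Gamma\setminus I$. Since
$1\le\#I\le k-1$, counting the subsets of each curve gives
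\begin{equation}\label{eq:count}
\sum_{I\in\mathcal I}w_I\le(k-1)K^{k-1}J^k .
\end{equation}
Finally, let $\Pi$ be the convex hull of $\Gamma$, and choose affine functions
$\lambda_1,\dots,\lambda_Q$ with $\Pi=\{x:\lambda_i(x)\ge0\text{ for all }i\}$.

\medskip
\noindent\textbf{Step 2. The measures.}
To an affine function $\ell(x)=c-\langle x,\xi\rangle$ we attach the point mass
$[\ell]$ of size $e^{-pc}$ at $\xi$. Its Laplace transform at $px$ is
$e^{-p\ell(x)}$. Fix $T_0$ with $\#\Gamma\,e^{-2T_0}\le1$, and define
$$
\eta=\sum_\pi[T_1\ell_\pi],\qquad
\nu=2[0]+2\sum_{I\in\mathcal I}w_I[T_0\ell_I]+\frac1Q\sum_{i=1}^Q[T_2\lambda_i],
$$
where $T_1,T_2>0$ are to be chosen. Then \eqref{eq:c1} becomes
\begin{equation}\label{eq:c3}
U(x)\le V(x)+\frac1Q\sum_{i=1}^Qe^{-pT_2\lambda_i(x)},\quad x\in\R^d,
\end{equation}
with
$$
U=\sum_\pi e^{-pT_1\ell_\pi},\qquad V=2+2\sum_{I}w_Ie^{-pT_0\ell_I}.
$$

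Let $x\in\Pi$. As $T_1\to\infty$, $U(x)$ decreases to the number $u(x)$ of $\pi$
with $\ell_\pi(x)=0$. We claim that $u(x)<V(x)$. This is clear if $u(x)\le1$.
Otherwise, write $x$ as a convex combination of points of $\Gamma$ with positive
coefficients. These points lie on each of the $u(x)$ curves. So the intersection
$I$ of those curves belongs to $\mathcal I$, $\ell_I(x)=0$, and
$u(x)\le w_I<V(x)$. This proves the claim.

By compactness, we can now fix $T_1$ so that $U<V$ on $\Pi$, and hence on an open
set $O\supset\Pi$. The convex function $\max_i(-\lambda_i)$ is nonpositive
exactly on the compact set $\Pi$. It is therefore at least $c(1+\|x\|)$ outside
$O$, for some $c>0$. Since $U$ grows at most exponentially, the last term of
\eqref{eq:c3} exceeds $U$ outside $O$ once $T_2$ is large. This proves
\eqref{eq:c1}.

\medskip
\noindent\textbf{Step 3. The polynomial.}
Let $f(w)=\sum_{\alpha\in\Gamma}\e_\alpha w^\alpha$, with independent random
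signs $\e_\alpha$. By Khinchine's inequality, for each affine $\ell$,
$$
\mathbb E\int F_p\,d[\ell]
=\mathbb E\int_{\T^d}\Big|\sum_{\alpha\in\Gamma}
\e_\alpha e^{-\ell(\alpha)}w^\alpha\Big|^pdw
\asymp\Big(\sum_{\alpha\in\Gamma}e^{-2\ell(\alpha)}\Big)^{q},
$$
with constants depending only on $p$. The last expression is at least $K^q$ for
$\ell=T_1\ell_\pi$. It is at most $k^q$ for $\ell=T_0\ell_I$, and at most
$(\#\Gamma)^q$ for $\ell=0$ and $\ell=T_2\lambda_i$. By \eqref{eq:count},
\begin{align*}
\frac{\mathbb E\int F_p\,d\nu}{\mathbb E\int F_p\,d\eta}
&\lesssim\frac{(JK^k)^q+(k-1)K^{k-1}J^k}{J^kK^q}\\
&=K^{(k-1)q}J^{q-k}+(k-1)K^{k-1-q},
\end{align*}
again with a constant depending only on $p$. Recall that $k-1<q<k$. If $k\ge2$,
choose $K$ so large that the second term is small; if $k=1$, that term is absent.
Then choose $J$ so large that the first term is small. The quotient becomes less
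than $1/\Lambda$, so \eqref{eq:c2} holds for some choice of signs.
\end{proof}

We now place shrunken copies of these examples near different tori of the sphere.
The density $\nu$ will be spread along whole radii, and $\eta$ will be kept in a
very thin layer near the boundary.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $d=n-1$, and let $\mathcal P$ be the set of $p\in(0,2\lfloor n/3\rfloor)$
that are not even integers. Proposition~\ref{pr:core} applies to each
$p\in\mathcal P$. Moreover, \eqref{eq:c1} does not involve $p$, and \eqref{eq:c2}
is an open condition on $p$. Exhausting $\mathcal P$ by compact sets, we obtain
triples $(f_j,\eta_j,\nu_j)$, numbers $4\le\Lambda_j\to\infty$ and compact
intervals $\mathcal P_j$ with the following properties. Each triple satisfies
\eqref{eq:c1}, it satisfies \eqref{eq:c2} with $\Lambda_j$ for all
$p\in\mathcal P_j$, and each $p\in\mathcal P$ lies in infinitely many
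$\mathcal P_j$. Multiplying $\eta_j$ and $\nu_j$ by a common constant, we assume
that $\int(\eta_j+\nu_j)\,d\xi\le2^{-j}$. Let $F_{j,p}$ be the function
associated with $f_j$, and put
$$
c_{j,p}=\int_{\R^d}F_{j,p}\,\nu_j\,d\xi>0 .
$$

\medskip
\noindent\textbf{Step 1. The weight.}
For $y\in\R^d$ set
$$
\varphi(y)=\frac12\log\Big(1+\sum_{i=1}^de^{2y_i}\Big),\qquad
\zeta(y)=e^{-\varphi(y)}(e^{y_1},\dots,e^{y_d},1)\in\Sp .
$$
A nonnegative integrable function $\rho$ on $(0,1)\times\R^d$ determines a
Reinhardt weight $\om$ by requiring that, for all $\T^n$-invariant $h\ge0$,
$$
\int h\,\om=\int_{\R^d}\int_0^1h(r\zeta(y))\rho(r,y)\,dr\,dy .
$$
Let $y^j=(j\log10,0,\dots,0)$ and $\zeta^j=\zeta(y^j)$, and let $O_j$ be the open
ball of radius $1$ about $y^j$. These balls are pairwise disjoint.

Fix $j$ and put $\gamma=(100^j,1,\dots,1)\in\N^n$. Quotients of vectors will be
taken coordinatewise. The function $|(z/\zeta^j)^\gamma|$ attains its maximum $1$
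over $\Sp$ exactly on the orbit of $\zeta^j$. For $\alpha\in\N_0^d$ write
$\tilde\alpha=(\alpha,-|\alpha|)$. We can then choose $B\in\N$ so large that, for
every exponent $\alpha$ of $f_j$, we have $B\gamma+\tilde\alpha\in\N_0^n$ and
$$
\big|(\zeta(y)/\zeta^j)^{B\gamma+\tilde\alpha}\big|\le\tfrac12,
\quad y\notin O_j .
$$
For $A\in\N$ define
$$
P_j(z)=\sum_\alpha\widehat{f_j}(\alpha)\,(z/\zeta^j)^{A(B\gamma+\tilde\alpha)} .
$$
This is a homogeneous polynomial of degree $N_j=AB|\gamma|$. Let $G_{j,p}(y)$ be
the average of $|P_j|^p$ over the orbit of $\zeta(y)$. Then
$$
G_{j,p}(y)=\big|(\zeta(y)/\zeta^j)^\gamma\big|^{ABp}\,F_{j,p}(\xi),
\qquad y=y^j+\xi/A .
$$
The first factor is $\exp(O(1/A))$ for bounded $\xi$, because $y^j$ is a maximum
point. Put
$$
\tau_j=\frac1{N_j\sqrt{\Lambda_j}},\quad
\tilde\eta_j(y)=A^d\eta_j(A(y-y^j)),\quad
\tilde\nu_j(y)=A^d\nu_j(A(y-y^j)),
$$
and let $S_j$ be the union of the supports of $\tilde\eta_j$ and $\tilde\nu_j$.
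We fix $A$ so large that $S_j\subset O_j$ and, for all $p\in\mathcal P_j$:
\begin{itemize}
\item[(a)] $\frac12F_{j,p}(\xi)\le G_{j,p}(y)\le F_{j,p}(\xi)$ for $y\in S_j$;
\item[(b)] $G_{j,p}(y)\le c_{j,p}$ for $y\notin O_j$;
\item[(c)] on $S_j$, the function $\varphi$ differs from its tangent affine
function at $y^j$ by at most $\tau_j$.
\end{itemize}
For (b), note that $|P_j|=O(2^{-A})$ on those orbits. For (c), note that the
error is $O(A^{-2})$, while $\tau_j$ is a constant multiple of $A^{-1}$.

Having done this for every $j$, choose a positive function $\rho_0$ on $\R^d$
with $\int\rho_0\,dy\le1$, so small on each $O_j$ that
\begin{itemize}
\item[(d)] $\int_{O_j}G_{j,p}\,\rho_0\,dy\le c_{j,p}$ for all
$p\in\mathcal P_j$.
\end{itemize}
Let $\om$ be the weight determined by
$$
\rho(r,y)=\rho_0(y)+\sum_j\tilde\nu_j(y)
+\sum_j\mathbf 1_{(1-\tau_j,1)}(r)\,\tilde\eta_j(y).
$$

\medskip
\noindent\textbf{Step 2. The moment condition.}
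Fix $0<p<\infty$ and $\mu\in\DDD$. For $s\ge0$ and $0<\tau\le1$ let
$$
W(s,\tau)=\int_{1-\tau}^1r^{ps}\,dr,\qquad
W_\mu(s,\tau)=\frac1{\mu_{2s+1}^p}\int_{1-\tau}^1r^{ps}\,\mug(r)^p\,dr .
$$
We have $W(s,\tau)\asymp\min\{\tau,\frac1{s+1}\}$, and Lemma~\ref{le:A} gives
\begin{equation}\label{eq:W}
\begin{aligned}
W_\mu(s,\tau)&\asymp W(s,\tau)&&\text{if }(s+1)\tau\ge1,\\
W_\mu(s,\tau)&\lesssim((s+1)\tau)^{bp}\,W(s,\tau)&&\text{if }(s+1)\tau\le1 .
\end{aligned}
\end{equation}
Let $x\in[0,\infty)^n$, and compare the contributions of each term of $\rho$ to
$\om_{px}$ and to $\mu_{2|x|+1}^{-p}(\mug^{\,p}\om)_{px}$. By \eqref{eq:W}, they
are comparable for $\rho_0$, for every $\tilde\nu_j$, and for those
$\tilde\eta_j$ with $(|x|+1)\tau_j\ge1$.

Suppose that $(|x|+1)\tau_j<1$. We have
$$
|\zeta(y)^x|=\exp\Big(\sum_{i=1}^dx_iy_i-|x|\varphi(y)\Big).
$$
By (c), on $S_j$ this is within a factor $e$ of the exponential of an affine
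function of $y$. Hence \eqref{eq:c1} gives
$$
\int_{\R^d}|\zeta(y)^x|^p\,\tilde\eta_j\,dy
\le e^{2p}\int_{\R^d}|\zeta(y)^x|^p\,\tilde\nu_j\,dy .
$$
So both contributions of $\tilde\eta_j$ are dominated by those of $\tilde\nu_j$.
All constants are independent of $j$ and $x$, and \eqref{LPm} follows by
summation. The second sentence of (i) is then Theorem~\ref{th:mon}(ii).

\medskip
\noindent\textbf{Step 3. Failure of the inequality.}
Let $p\in\mathcal P$ and $\mu\in\DDD$, and take $j$ with $p\in\mathcal P_j$. Put
$$
Y_j=\tau_j\int_{\R^d}F_{j,p}\,\eta_j\,d\xi .
$$
By (a), the term $\tilde\eta_j$ alone gives $\int|P_j|^p\om\gtrsim Y_j$. By
\eqref{eq:c2}, $Y_j\ge\sqrt{\Lambda_j}\,c_{j,p}/N_j$.

We now estimate $\int|D^\mu P_j|^p\mug^{\,p}\om$. Since
$(N_j+1)\tau_j\le2\Lambda_j^{-1/2}\le1$, (a) and \eqref{eq:W} show that the
contribution of $\tilde\eta_j$ is $\lesssim\Lambda_j^{-bp/2}Y_j$. For all the
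other terms, the radial integral is $\lesssim1/N_j$. The sum of their angular
integrals is $\lesssim c_{j,p}$. This follows from (a) for $\tilde\nu_j$, from
(d) for $\rho_0$ on $O_j$, and from (b) for everything outside $O_j$, whose total
mass is at most $2$. Therefore
\begin{equation}\label{eq:fail}
\int|D^\mu P_j|^p\mug^{\,p}\om
\lesssim\big(\Lambda_j^{-bp/2}+\Lambda_j^{-1/2}\big)\int|P_j|^p\om .
\end{equation}
This holds for infinitely many $j$, so \eqref{REV} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $p$ is even, apply Parseval's identity to $f^{p/2}$. Otherwise, let
$n\ge3\lceil p/2\rceil$ and let $\om$ be the weight of Theorem~\ref{th:main}. Put
$\om'=\delta^p\om$, and define a Reinhardt weight $\om''$ by
$$
\int h\,\om''=\int_0^1(1-s)^{p-1}\Big(\int h(sz)\,\om(z)\Big)ds,\qquad h\ge0 .
$$
If $h$ is positively homogeneous of degree $pN$, $N\ge0$, then
$\int h\,\om''\asymp(N+1)^{-p}\int h\,\om$. Take $\mu\equiv1$, so that
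$\mug=\delta$ and $\mu_{2N+1}=\frac1{2N+2}$. By Theorem~\ref{th:main}(i),
$\om'_x\asymp\om''_x$ for all $x\in[0,\infty)^n$. By \eqref{eq:fail}, the
quotient $\|P_j\|_{A^p_{\om''}}/\|P_j\|_{A^p_{\om'}}$ is unbounded.
\end{proof}

Two questions are not settled here. The bound $n\ge3\lceil p/2\rceil$ is optimal
for $p<2$, but we do not know the least dimension in which the moments fail to
decide \eqref{REV} for a given non-even $p>2$. In particular, it is open whether
in each fixed dimension they decide it for all large $p$. Also, for general
circular weights we do not know whether the equivalence of (i) and (ii) in
Theorem~\ref{th:LP} remains true for a single $\mu$.

\end{document}
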